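\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[A Weyl Law for Scattering Poles]{A Weyl Law for the Scattering Poles of Strictly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how the poles of the scattering operator of a strictly pseudoconvex domain are distributed near the negative integers. For the Bergman metric and for the complete K\"ahler--Einstein metric, in complex dimension at least three, we show that the poles obey a Weyl law at each of the points $s=-2,-3,\ldots$. The coefficients are explicit integrals of the Chern--Moser tensor of the boundary. They are global CR-invariants, and they vanish only if the domain is covered by the ball.

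We begin with the geometric setting. Let $X$ be the closure of a relatively compact domain, with smooth strictly pseudoconvex boundary $M$, in a complex manifold of dimension $m=n+1\geq3$. Let $x$ be a defining function for $M$, positive in the interior $\mathring X$. It induces the contact form $\theta=\frac i2(\partial x-\bar\partial x)|_M$ and the volume form $d\mu=\theta\wedge(d\theta)^n$. The basic local invariant of $M$ is the Chern--Moser tensor $W_{\alpha\bar\beta\gamma\bar\delta}$. It vanishes identically if and only if $M$ is \emph{spherical}, that is, locally CR-equivalent to the sphere \cite{CM}.

We call a Hermitian metric $g$ on $\mathring X$ \emph{admissible} if, near $M$,
\begin{equation}\label{eq.adm}
g_{j\bar k}=\partial_j\partial_{\bar k}(-\log x+\phi),\qquad
\phi\sim\sum_{j\geq m+1}\ \sum_{0\leq r\leq j/(m+1)}a_{jr}\,x^j(\log x)^r .
\end{equation}
Here $a_{jr}\in C^\infty(M)$, and the expansion may be differentiated term by term. For $\phi=0$ these are the metrics of Bergman type of Epstein, Melrose and Mendoza \cite{EMM}. Three examples will be called \emph{canonical}:
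\begin{itemize}
\item the approximate K\"ahler--Einstein metrics of Hislop, Perry and Tang \cite{HPT}, for which $\phi=0$ and $x$ is locally one of Fefferman's approximate solutions \cite{F76} of the Monge--Amp\`ere equation;
\item the complete K\"ahler--Einstein metric \cite{CY} of a domain in $\mathbb C^m$, which is admissible by \cite{LM};
\item the Bergman metric of a domain in $\mathbb C^m$, divided by $m+1$, which is admissible by \cite{F74}.
\end{itemize}

Let $\Delta$ be the Laplacian of $g$, normalized to equal $-g^{j\bar k}\partial_j\partial_{\bar k}$ near $M$. Let $\Re\sigma>m/2$, with $\sigma$ outside a discrete subset of the real axis. Each $h\in C^\infty(M)$ determines a solution of
\[
(\Delta-\sigma(m-\sigma))U=0,\qquad U=x^{m-\sigma}F+x^\sigma G,\qquad F|_M=h,
\]
and the scattering operator is $S(\sigma)h=G|_M$. For $\Re s<m/2$ we define $S(s)$ by the functional equation $S(s)=S(m-s)^{-1}$. When $\phi=0$ this is the meromorphic continuation studied in \cite{Melrose,GSB}. For general $\phi$ we prove in section \ref{sec.scat} that the inverse exists as a meromorphic family with poles of finite rank. Its poles in $\{\Re s<0\}\setminus\frac12\mathbb Z$ are the \emph{scattering poles}. We count them with the multiplicity of $m-s$ as a zero of $S$, in the sense of \cite{GS}.

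Melrose \cite{Melrose} posed the problem of describing the poles of the scattering operator. In the right half-plane, Hislop, Perry and Tang \cite{HPT} followed Graham and Zworski \cite{GZ} and identified the first $m$ residues with CR-covariant differential operators. They also recovered the CR $Q$-curvature, and raised the question whether its integral is a nontrivial invariant. Marugame \cite{Marugame} has since shown that it always vanishes. The secondary $Q'$-curvature was obtained from $S(\sigma)$ at $\sigma=m$ by Takeuchi \cite{T17}.

In the left half-plane, the continuation described in \cite{EMM,GSB,HPT} allows singularities at $0,-1,-2,\ldots$. For the ball these points are isolated poles. For real asymptotically hyperbolic metrics, Guillarmou \cite{Guillarmou}, prompted by a remark of Borthwick and Perry \cite{BP}, showed that the analogous exceptional points can be essential singularities, and gave examples in which resonances converge to them. The recent work \cite{Quan,Cunningham} on complex hyperbolic resonances concerns high energies. To our knowledge no asymptotic formula has been published for the poles of a strictly pseudoconvex domain near the exceptional points.

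To state such a formula, let $g_0$ be a metric with potential $-\log x$ near $M$, and let $R$ be its curvature. The tensor
\begin{equation}\label{eq.K}
x\,\bigl(R_{i\bar jk\bar l}+(g_0)_{i\bar j}(g_0)_{k\bar l}+(g_0)_{i\bar l}(g_0)_{k\bar j}\bigr)
\end{equation}
is smooth up to $M$ (Lemma \ref{lem.normal}). Let $K$ be its restriction to $T^{1,0}M$. In linear coordinates $z$ on $T^{1,0}_pM$ which are orthonormal for the Levi form, define
\begin{equation}\label{eq.Kd}
K^{(d)}q=\frac12\sum K_{\alpha\bar\beta\gamma\bar\delta}\,
\frac{\partial}{\partial\bar z^\alpha}\Bigl(\bar z^\beta\bar z^\delta\frac{\partial q}{\partial\bar z^\gamma}\Bigr)
\end{equation}
for polynomials $q(\bar z)$ homogeneous of degree $d$. This operator is Hermitian for the Fock inner product. For a Hermitian operator $A$ we write $A_+$ for its positive part.

\begin{theorem}\label{thm.1}
Let $g$ be admissible and let $\ell\geq1$ be an integer. Let $s_j$ be the scattering poles in a small punctured disc about $-\ell$, repeated according to multiplicity. Then, as $\varepsilon\downarrow0$,
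\[
\#\{j:\ \pm\Re(s_j+\ell)>\varepsilon\}=C_\ell^\pm\,\varepsilon^{-m}+o(\varepsilon^{-m}),
\]
where
\begin{equation}\label{eq.C}
C^\pm_\ell=\frac{2}{(2\pi)^m\,m!}\int_M\sum_{d=1}^{\ell}\tr\bigl((\mp K^{(d)})_+\bigr)^m\,d\mu .
\end{equation}
Moreover $\sum_j|\Im s_j|^p<\infty$ for some $p<m$.
\end{theorem}

Thus the poles are asymptotically real, and $N_\ell(\varepsilon)=\#\{j:|s_j+\ell|>\varepsilon\}$ satisfies $\varepsilon^mN_\ell(\varepsilon)\to C_\ell^++C_\ell^-$.

\begin{theorem}\label{thm.2}
If $g$ is canonical then $K=W$, and the numbers $C_\ell^\pm$ are CR-invariants of $M$. For every $\ell\geq2$, both $C_\ell^+$ and $C_\ell^-$ are positive unless $M$ is spherical. In particular,
\[
\lim_{\varepsilon\downarrow0}\varepsilon^mN_2(\varepsilon)=\frac{2}{(2\pi)^m\,m!}\int_M\tr|W|^m\ \theta\wedge(d\theta)^n,
\]
where $W$ is viewed as a Hermitian operator on symmetric two-tensors.
\end{theorem}

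As a consequence, the location of the poles characterizes the ball.

\begin{theorem}\label{thm.3}
Let $\Omega\subset\mathbb C^m$, $m\geq3$, be a smoothly bounded strictly pseudoconvex domain. The following are equivalent.
\begin{enumerate}
\item $N_2(\varepsilon)=o(\varepsilon^{-m})$ for the Bergman metric.
\item $N_2(\varepsilon)=o(\varepsilon^{-m})$ for the K\"ahler--Einstein metric.
\item $N_2(\varepsilon)=o(\varepsilon^{-m})$ for some admissible metric.
\item The universal cover of $\Omega$ is biholomorphic to the ball.
\end{enumerate}
In particular, a simply connected $\Omega$ with the same scattering poles as the ball is biholomorphic to the ball.
\end{theorem}

\begin{remark}
When $\phi=0$, formula \eqref{eq.stone} below shows that the scattering poles are the poles of the continued resolvent, so our theorems count resonances. We do not treat $m=2$. There $W$ vanishes identically, and a finer scale would be needed.
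\end{remark}

The mechanism is as follows. At high Reeb frequency $\tau$, functions on $M$ decompose into Landau levels $d=0,1,2,\ldots$. The principal symbol of the residue of $S(\sigma)$ at $\sigma=m+\ell$ vanishes exactly on the levels $d\leq\ell$. On these levels the next term is decisive, and it produces poles near $-\ell-\kappa/\tau$, where $\kappa$ is an eigenvalue of $K^{(d)}$. The idea of studying a point of the left half-plane through the residue at the reflected point comes from \cite{Guillarmou}.

Section \ref{sec.prelim} collects geometric facts and the properties of the Heisenberg calculus that we use. Section \ref{sec.scat} treats the logarithmic terms in \eqref{eq.adm}, and section \ref{sec.res} computes the residue on the low levels. The theorems are proved in section \ref{sec.proofs}, using two results on eigenvalue asymptotics from Appendix \ref{app}.

\section{Geometric Preliminaries}\label{sec.prelim}

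\subsection{Normal Coordinates}

In holomorphic coordinates $(z,w)\in\mathbb C^n\times\mathbb C$ we give $z$ weight one and $w$ weight two. We write $O(\nu)$ for a smooth function whose Taylor series at $0$ contains only terms of weight at least $\nu$. Subscripts on functions denote partial derivatives.

\begin{lemma}\label{lem.normal}
The tensor \eqref{eq.K} is smooth up to $M$. For each $p\in M$ there are holomorphic coordinates centered at $p$, and a holomorphic function $e$ with $e(p)=1$, such that
\begin{equation}\label{eq.normal}
\tilde x:=|e|^2x=w+\bar w-\Phi(z)+O(5),
\end{equation}
where
\[
\Phi=|z|^2-\tfrac14\Sigma,\qquad \Sigma=\sum K_{\alpha\bar\beta\gamma\bar\delta}(p)\,z^\alpha\bar z^\beta z^\gamma\bar z^\delta .
\]
The trace-free part of $K$ is $W$. If $g$ is canonical, then $K=W$.
\end{lemma}

\begin{proof}
Let $a,b$ run over $0,\ldots,m$, where the index $0$ stands for no derivative. By strict pseudoconvexity the matrix $(x_{a\bar b})$ is invertible near $M$. Hence the equations $x_{ik\bar b}=\sum_aE^a_{ik}x_{a\bar b}$ define smooth functions $E^a_{ik}$. The Christoffel symbols of $g_0$ are $E^c_{ik}-(x_i\delta^c_k+x_k\delta^c_i)/x$. Applying $\partial_{\bar j}$ to these two relations shows that \eqref{eq.K} equals
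\begin{equation}\label{eq.Ksmooth}
x_{ik\bar j\bar l}-\sum_aE^a_{ik}\,x_{a\bar j\bar l},
\end{equation}
which is smooth.

Choose coordinates with $x=x_*+O(3)$, where $x_*=w+\bar w-|z|^2$. Suppose that the expansion of $x$ contains a term
\[
2\Re\Bigl(f+f'\bar w+\sum f^\alpha\bar z^\alpha\Bigr)
\]
of weight $\nu\geq3$, with $f,f',f^\alpha$ holomorphic polynomials. Multiply $x$ by $|1-f'|^2$, and use the new coordinates $w+f-wf'$ and $z^\alpha-f^\alpha-z^\alpha f'$. This removes the term and otherwise changes only terms of higher weight. In this way we remove everything of weight $3$ or $4$, except for the terms of bidegree $(2,2)$ in $z$. Their coefficients are identified by evaluating \eqref{eq.Ksmooth} at the origin. This proves \eqref{eq.normal}. By \cite{CM}, the trace-free part of these coefficients is $W(p)$.

Let $J[x]=(-1)^m\det(x_{a\bar b})$. For the first two canonical metrics we may take $x$ with $J[x]=1+O(x^{m+1})$ in suitable local coordinates. If $x_F$ is such a function, the Bergman kernel on the diagonal is $cx_F^{-m-1}(1+O(x_F^2))+\psi\log x_F$ \cite{F79,G87}. So for the Bergman metric we may take $x=x_F(1+O(x_F^2))$, and then $J[x]=1+O(x^2)$.

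In all three cases $\log J[\tilde x]$ is therefore pluriharmonic modulo $O(4)$. On the other hand, \eqref{eq.normal} gives
\[
\log J[\tilde x]=-\sum K_{\alpha\bar\alpha\gamma\bar\delta}\,z^\gamma\bar z^\delta+O(3).
\]
Hence $K$ is trace-free.
\end{proof}

\subsection{The Laplacian}\label{sec.lap}

Identify a neighborhood of $M$ with $[0,x_0)\times M$, where $x_0<1$. On $M$, vector fields tangent to $\ker\theta$ have \emph{Heisenberg order} one, and all others have order two. We say that an operator
\begin{equation}\label{eq.term}
x^j(\log x)^r(x\partial_x)^b\,Q
\end{equation}
has \emph{defect} $e$ if $Q$ is a differential operator on $M$ of Heisenberg order at most $2(j-e)$. Defects add under composition. We call \eqref{eq.term} \emph{perturbative} if it has defect $(m+1)\max(r,1)$.

\begin{lemma}\label{lem.lap}
Let $\Delta_0$ be the Laplacian of $g_0$. Then $\Delta_0+(x\partial_x)^2-mx\partial_x$ is an asymptotic sum of terms \eqref{eq.term} of defect $0$, with $j\geq1$ and $r=0$. The operator $V=\Delta-\Delta_0$ and the function $dV_g/dV_{g_0}-1$ are asymptotic sums of perturbative terms. Only integers $j$ occur.
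\end{lemma}

\begin{proof}
Let $Z_\alpha,\xi$ be a smooth local frame of $T^{1,0}X$ with $Z_\alpha x=0$ and $\xi x=1$. The fields $x^{1/2}Z_\alpha$ and $x\xi$ are sums of terms of defect $0$. In this frame, the coefficients of $g_0$ and the structure functions are smooth in $x^{1/2}$, and $g_0$ is nondegenerate at $x=0$. The coefficients of $g-g_0$ have expansions in $x^j(\log x)^r$ with $j\geq(m+1)\max(r,1)$. Such expansions are preserved by products and by differentiation along the frame. The leading part of $\Delta_0$ is that of the model \eqref{eq.rigidlap} below. Finally, only integer powers of $x$ appear when the metrics are written in holomorphic coordinates.
\end{proof}

We scale the volume form so that $dV_g=x^{-m-1}(1+O(x))\,dx\,d\mu$.

\subsection{The Heisenberg Calculus}

Let $\Psi^a$ denote the Heisenberg pseudodifferential operators of order $a$ on $M$ \cite{BG,Ponge}. Let $\Delta_b\geq0$ be the sub-Laplacian, and put
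\[
D=1+\Delta_b,\qquad \Lambda=D^{1/2},\qquad H_b^t=\Lambda^{-t}L^2(M),
\]
with norm $\|\cdot\|_t$. We write $\Sch_p$ for the Schatten classes.

The principal symbol of $Q\in\Psi^a$ at $p$ is a homogeneous invariant operator $Q_p$ on the Heisenberg group $\{w=|z|^2/2+it\}$. It is determined by its action on the functions $q(\bar z)e^{-\tau w}$, $\tau>0$, and on their complex conjugates. We regard this action as a $\tau$-dependent operator on the polynomials $q$, and we call the homogeneous polynomials of degree $d$ the \emph{level} $d$. For example, the symbol of $\Delta_b$ is $(2d+n)\tau$ on level $d$. For the symbols described explicitly below, the action on the conjugate functions is given by the same scalar, or by the conjugate Hermitian matrix.

We use the following known facts.

\smallskip
(H1) An operator in $\Psi^a$ maps $H_b^{t+\Re a}$ to $H_b^t$. The complex powers of $\Lambda$ form a holomorphic family, and products of holomorphic families are holomorphic. An operator in $\Psi^0$ is Fredholm if every $Q_p$ is invertible on $L^2$ \cite{Ponge}.

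\smallskip
(H2) The algebra $\Psi^0$ is stable under holomorphic functional calculus; see, for instance, \cite[Theorem 2.9]{Szego}.

\smallskip
(H3) For $B\in\Psi^0$ one has $\operatorname{Tr}(B\,1_{D\leq\lambda})=\omega(B)\lambda^m+o(\lambda^m)$, where
\[
\omega(B)=\frac1{(2\pi)^mm!}\int_M\sum_{d\geq0}\frac{\tr b_d^++\tr b_d^-}{(2d+n)^m}\,d\mu .
\]
Here $b^+_d$ and $b_d^-$ are the compressions of the symbol to level $d$ and to its conjugate. Indeed, by \cite{Ponge07} the function $\operatorname{Tr}(BD^{-s})$ is meromorphic, its first pole is simple and lies at $s=m$, and the residue is the integral of the principal symbol. One evaluates it with the Plancherel density $\tau^nd\tau\,d\mu/((2\pi)^mn!)$ and applies the Wiener--Ikehara theorem.

In particular, a bounded operator $L^2\to H_b^a$ with $a>0$ lies in $\Sch_p$ for all $p>2m/a$.

\smallskip
(H4) The symbol is the scaling limit of the operator, in the following sense. Use $(z,t)$, with $t=\Im w$, as coordinates on $M$ near $p$. Call a family $h_\lambda\in C^\infty(M)$ supported in this chart a \emph{packet} with \emph{profile} $v_0$ if
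\[
\lambda^{-m/2}h_\lambda(\lambda^{-1/2}z,\lambda^{-1}t)\sim\sum_{\nu\geq0}\lambda^{-\nu/2}v_\nu(z,t),\qquad\lambda\to\infty,
\]
in the Schwartz space, where the Fourier transforms in $t$ of the $v_\nu$ are supported in a fixed compact subset of $\mathbb R\setminus0$. If $Q\in\Psi^a$, then $\lambda^{-a/2}Qh_\lambda$ differs by $o(1)$ in $L^2$ from a packet with profile $Q_pv_0$. If $Q$ is differential, Taylor's formula shows that $\lambda^{-a/2}Qh_\lambda$ is itself a packet.

\section{The Scattering Operator}\label{sec.scat}

Throughout this section $\Re\sigma>m/2$, and we put
\[
\alpha=m-\sigma,\qquad\gamma=2\sigma-m .
\]
Let $\mathcal E\subset(m/2,m)$ be the discrete set of $\sigma$ for which $\sigma\alpha$ is an eigenvalue of $\Delta$ or of $\Delta_0$. For $\sigma\notin\mathcal E$ let $R(\sigma)=(\Delta-\sigma\alpha)^{-1}$. A subscript $0$ refers to the metric $g_0$, and $H^2$ is the Sobolev space of $(\mathring X,g_0)$.

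\subsection{Smooth Potentials}

We recall the results of \cite{EMM,Melrose,GSB,HPT} on $g_0$.

\smallskip
(S1) The resolvent $R_0(s):xL^2\to x^{-1/2}H^2$ is meromorphic for $\Re s>(m-1)/2$, with poles of finite rank. If $f=O(x^{\sigma+\delta})$ with $\delta>0$, then $x^{-\sigma}R_0(\sigma)f$ is continuous on $X$. Its boundary value is $B_0(\sigma)f$, where $\gamma B_0(\sigma)$ is the transpose of the Poisson map $\mathcal P_0(\sigma)$. Off a discrete set, $S_0(\sigma)$ is invertible and
\begin{equation}\label{eq.stone}
R_0(m-\sigma)=R_0(\sigma)-\mathcal P_0(\sigma)S_0(\sigma)^{-1}B_0(\sigma).
\end{equation}

\smallskip
(S2) $S_0(\sigma)$ is a meromorphic family of Heisenberg operators of order $2\gamma$. Its principal symbol is that of the Siegel domain. By \cite{FGMT}, on level $d$ it equals
\begin{equation}\label{eq.symbol}
\frac{\Gamma(-\gamma)}{\Gamma(\gamma)}\,\frac{\Gamma(d+\sigma)}{\Gamma(d+\alpha)}\,\tau^\gamma .
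\end{equation}

\smallskip
(S3) At $\gamma=k\in\mathbb N$, with $\sigma\notin\mathcal E$, the family $S_0(\sigma)$ has a simple pole. The residue $P_k$ is a real self-adjoint differential operator. It is minus the residue of the coefficient of $x^{\alpha+k}$ in the formal solution $x^\alpha(h+\cdots)$.

\subsection{Logarithmic Terms}

Let $g$ be admissible, $\gamma\notin\mathbb N$ and $\sigma\notin\mathcal E$. The indicial polynomial of $\Delta-\sigma\alpha$ at the exponent $\alpha+j$ is $j(\gamma-j)$. By Lemma \ref{lem.lap} there is therefore a unique formal solution
\begin{equation}\label{eq.formal}
\sum_{j,r}x^{\alpha+j}(\log x)^rp_{jr}(\sigma)h
\end{equation}
with leading term $x^\alpha h$. The operators $x^j(\log x)^rp_{jr}$ have defect $0$, and they differ from the corresponding operators for $g_0$ by perturbative terms. The operator $p_{jr}$ is holomorphic for $\Re\gamma>j$.

Let $u$ be the sum of the terms with $j\leq\Re\gamma$, cut off to the collar. Put $f=(\Delta-\sigma\alpha)u$ and $v=R(\sigma)f$. Then $v=R_0(\sigma)(f-Vv)$, and $V$ gains $m$ powers of $x$. Iterating this identity, with the kernel bounds of \cite{EMM}, shows that $x^{-\sigma}v$ is continuous on $X$. We set
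\[
\mathcal P(\sigma)h=u-v,\qquad S(\sigma)h=-x^{-\sigma}v|_M .
\]
Let $u',f'$ correspond in the same way to $h'$. Green's formula for $\mathcal P(\sigma)h$ and $u'$ gives
\begin{equation}\label{eq.green}
\gamma\int_M(S(\sigma)h)\,h'\,d\mu=\int(R(\sigma)f)\,f'\,dV_g-\int u\,f'\,dV_g .
\end{equation}

\begin{proposition}\label{prop.diff}
Let $\Re\sigma_0>m/2$ and $\sigma_0\notin\mathcal E$. Put $\gamma_0=2\sigma_0-m$ and $k=\lceil\Re\gamma_0\rceil$. There is $t<\Re\gamma_0$ such that, for $\sigma$ near $\sigma_0$,
\[
S(\sigma)-S_0(\sigma)=C(\sigma)+\sum_{0\leq r\leq k/(m+1)}(\gamma-k)^{-r-1}Q_r(\sigma).
\]
Here $C(\sigma):H_b^t\to H_b^{-t}$ is bounded and holomorphic, and $Q_r(\sigma)$ is a holomorphic family of differential operators of Heisenberg order at most $2k-2(m+1)\max(r,1)$.
\end{proposition}

\begin{proof}
The function $\log x$ has bounded derivatives for both metrics, so conjugation by $x^{\pm\beta}$ is a small relatively bounded perturbation of the Laplacians. For small $\beta>0$ the resolvents $R(\sigma)$ and $R_0(\sigma)$ are thus bounded and holomorphic from $x^{\pm\beta}L^2$ to $x^{\pm\beta}H^2$, for $\sigma$ near $\sigma_0$. Put $t=\Re\gamma_0-\beta$. We take $\beta<\frac14\min(1,\Re\gamma_0)$ so small that $t>k-1$, and we assume $|\gamma-\gamma_0|<\beta/2$. By analytic continuation it suffices to prove the identity for $\Re\gamma<k$.

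Choose $\chi\in C_c^\infty([0,x_0))$ equal to $1$ near $0$. For smooth $h$ we have $\chi(xD)h-h=O(x^\infty)$. So in \eqref{eq.green} we may take
\[
u=\sum_{j<k}\sum_rx^{\alpha+j}(\log x)^rp_{jr}(\sigma)\,\chi(xD)h,
\]
and similarly for $g_0$. Then $f$ is a finite sum of terms
\begin{equation}\label{eq.fterm}
x^{\alpha+j}(\log x)^r\,Q\,\chi_1(xD)h
\end{equation}
of defect $0$. In each term either $\chi_1\in C_c^\infty((0,\infty))$, or $\chi_1=\chi$ and $j\geq k$. For $j>k$ we allow $Q$ to depend boundedly on $x$, in order to include the remainders. The difference $f-f_0$ consists of perturbative terms, which in particular have defect $1$.

By the spectral theorem,
\begin{equation}\label{eq.spec}
\|\chi_1(xD)h\|_{t+2a}\leq x^{-a}\,\sup_{y>0}|y^a\chi_1(y)|\;\|h\|_t\qquad(a\in\mathbb R).
\end{equation}

Consider the first integral in \eqref{eq.green}. By \eqref{eq.spec}, a term \eqref{eq.fterm} of defect $e\in\{0,1\}$ has $L^2(M)$-norm at most $Cx^{m/2+c}|\log x|^r\|h\|_t$, where
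\[
c=\min\bigl(k-\tfrac12\Re\gamma,\ e+\tfrac12(t-\Re\gamma)\bigr).
\]
We have $c>-\beta$ for $e=0$, and $c>\beta$ for $e=1$. Hence $f$ and $f_0$ are bounded in $x^{-\beta}L^2$, and $f-f_0$ is bounded in $x^\beta L^2$, by $C\|h\|_t$. Also $R-R_0=-RVR_0$ maps $x^{-\beta}L^2$ to $x^\beta L^2$, and $dV_g/dV_{g_0}=1+O(x)$. So the first integrals for $g$ and $g_0$ differ by a holomorphic bilinear form which is bounded on $H_b^t$.

The second integrals differ by a finite sum of expressions
\begin{equation}\label{eq.pair}
\int_0^1x^{j-\gamma}(\log x)^r\bigl\langle Q\,\chi(xD)h,\ \chi_1(xD)h'\bigr\rangle\,\frac{dx}x,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $M$. Here $x^j(\log x)^rQ$ is perturbative, and $j,\chi_1$ obey the same alternative as before.

The order of $Q$ is at most $2(j-1)$. If $y^{j-1-t}\chi_1(y)$ is bounded, then \eqref{eq.spec} bounds the pairing by $Cx^{t+1-j}\|h\|_t\|h'\|_t$. Since $t+1>\Re\gamma$, the integral \eqref{eq.pair} is then bounded on $H_b^t$ and holomorphic. This covers every case except $\chi_1=\chi$, $j=k$.

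In that case $Q$ is independent of $x$, and we write $\chi=1-(1-\chi)$ in both factors. The function $y^{k-1-t}(1-\chi(y))$ is bounded, so each term containing $1-\chi$ is estimated as before. What remains is
\[
\langle Qh,h'\rangle\int_0^1x^{k-\gamma}(\log x)^r\,\frac{dx}x=-\frac{r!}{(\gamma-k)^{r+1}}\,\langle Qh,h'\rangle .
\]
These terms give the operators $Q_r$.
\end{proof}

\begin{proposition}\label{prop.inv}
On the set $\{\Re\sigma>m/2\}\setminus(\mathcal E\cup\frac12\mathbb Z)$, the operators $\Lambda^{-\gamma}S(\sigma)\Lambda^{-\gamma}$ form a holomorphic Fredholm family on $L^2(M)$. The inverse is meromorphic, with poles of finite rank.
\end{proposition}

\begin{proof}
For $S_0$, the family is Fredholm of index zero by (H1), (S1) and (S2). By Proposition \ref{prop.diff}, the same holds for $S$. The parameter set is connected, so it suffices to find one point at which the operator is injective.

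The family $I+R_0(s)V$ on $x^{-1}H^2$ is meromorphic for $\Re s>(m-1)/2$. At a large real value $s_1$ it equals $R_0(s_1)(\Delta-s_1(m-s_1))$, which is invertible. The difference $(R_0(s)-R_0(s_1))V$ gains both decay and derivatives, so it is compact. Hence $I+R_0(s)V$ is invertible off a discrete set.

Now let $0<\gamma<1$. The estimates in the previous proof show that $\mathcal P(\sigma)$ and $\mathcal P_0(\sigma)$ are bounded from $H_b^\gamma$ to $x^{-1}H^2$. For $U=\mathcal P(\sigma)h$ we have
\[
U=\mathcal P_0(\sigma)h-R_0(\sigma)VU,\qquad S(\sigma)h=S_0(\sigma)h-B_0(\sigma)VU .
\]
These identities hold for smooth $h$, and then by continuity for $h\in H_b^\gamma$.

Suppose $S(\sigma)h=0$, and let $\sigma$ avoid a discrete set. Then $h=S_0(\sigma)^{-1}B_0(\sigma)VU$, and \eqref{eq.stone} gives $U=-R_0(m-\sigma)VU$. Hence $U=0$, and so $h=0$.
\end{proof}

\section{The Residue on the Low Levels}\label{sec.res}

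Fix $\ell\geq1$. From now on
\[
k=m+2\ell,\qquad\sigma=m+\ell+\zeta,\qquad\gamma=k+2\zeta,\qquad\alpha=-\ell-\zeta .
\]
By (S2) and (S3),
\[
A_0(\zeta)=\zeta\,\Lambda^{-\gamma}S_0(\sigma)\Lambda^{-\gamma}
\]
is a holomorphic family in $\Psi^0$ near $\zeta=0$, and $A_0(0)=\Lambda^{-k}P_k\Lambda^{-k}$. Its symbol on level $d$ is a scalar $a_d(\zeta)$. From \eqref{eq.symbol},
\[
a_d(0)=\frac{c_k}{(2d+n)^k}\prod_{j=0}^{k-1}(d-\ell+j),\qquad c_k=\frac{(-1)^{k+1}}{2\,k!\,(k-1)!}.
\]
The numbers $a_d(0)$ with $d>\ell$ are bounded away from zero. For $d\leq\ell$ we have $a_d(0)=0$ and
\begin{equation}\label{eq.aprime}
a_d'(0)=-\frac{c_k\,\pi_d}{(2d+n)^k}\neq0,\qquad
\pi_d=\prod_{\substack{0\leq j<k\\ j\neq\ell-d}}(d-\ell+j).
\end{equation}

Thus $0$ is an isolated point of the essential spectrum of the real self-adjoint operator $A_0(0)$. Let $\Pi$ be its spectral projection for a small interval about $0$ with endpoints in the resolvent set. By (H2), $\Pi\in\Psi^0$, and its symbol is the projection onto the levels $d\leq\ell$. Put
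\[
T=A_0(0)\Pi=\Pi A_0(0).
\]

\begin{proposition}\label{prop.T}
The operator $T$ belongs to $\Psi^{-2}$. Its principal symbol is $-a_d'(0)\,\tau^{-1}K^{(d)}$ on level $d\leq\ell$, and zero on the other levels.
\end{proposition}

\subsection{The Rigid Model}

We first consider the defining function $x_\Phi=w+\bar w-\Phi(z)$, with $\Phi$ as in Lemma \ref{lem.normal}. Let $P_k^\Phi$ be the differential operator which (S3) associates with it. On functions $F(z,\bar z)e^{-\tau w}$ define
\[
\mathcal K=\sum\Phi^{\alpha\bar\beta}\,(\tau\Phi_\alpha-\partial_\alpha)\,\partial_{\bar\beta},
\]
where the derivatives act on $F$, and $(\Phi^{\alpha\bar\beta})$ is the inverse of $(\Phi_{\alpha\bar\beta})$. Product formulas like the next one were found by Graham \cite{G84} on the Heisenberg group, and by Takeuchi \cite{T18} on Sasakian $\eta$-Einstein manifolds.

\begin{lemma}\label{lem.product}
On such functions, $P_k^\Phi=c_k\prod_{j=0}^{k-1}\bigl(\mathcal K+(j-\ell)\tau\bigr)$.
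\end{lemma}

\begin{proof}
In this proof write $x=x_\Phi$. The metric is $x^{-1}\Phi_{\alpha\bar\beta}\,dz^\alpha d\bar z^\beta+x^{-2}|\partial x|^2$. The frame dual to $dz^\alpha,\partial x$ is $\partial_\alpha+\Phi_\alpha\partial_w$, $\partial_w$. Its Laplacian therefore satisfies
\begin{equation}\label{eq.rigidlap}
-\Delta\bigl(x^bFe^{-\tau w}\bigr)=\bigl(b(b-m)\,x^bF-x^{b+1}(\mathcal K+b\tau)F\bigr)e^{-\tau w}.
\end{equation}
So the formal solution is $\sum_jx^{\alpha+j}F_je^{-\tau w}$, where
\[
(j+1)(j+1-\gamma)\,F_{j+1}=\bigl(\mathcal K+(\alpha+j)\tau\bigr)F_j .
\]
The first coefficient with a pole at $\zeta=0$ is $F_k$. Minus its residue is the stated product applied to $F_0$.
\end{proof}

Give $\tau$ weight $-2$ and expand $\mathcal K$ by weight. Euler's identity gives $\sum\bar z^\alpha\Sigma_{\beta\bar\alpha}=2\Sigma_\beta$. Hence $\mathcal K=\mathcal K_0+\mathcal K_1$ modulo terms of weight at least $2$, where
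\[
\mathcal K_0=\sum(\tau\bar z^\beta-\partial_\beta)\,\partial_{\bar\beta},\qquad
\mathcal K_1=\frac\tau4\sum\Sigma_\beta\,\partial_{\bar\beta}-\frac14\sum\Sigma_{\beta\bar\alpha}\,\partial_\alpha\partial_{\bar\beta}
\]
have weights $-2$ and $0$.

\begin{lemma}\label{lem.quasi}
Let $q(\bar z)$ be homogeneous of degree $d$, with $K^{(d)}q=\kappa q$. There is a polynomial $q^\sharp$ in $z,\bar z,\tau^{-1}$, of weight $d+2$, such that
\[
(\mathcal K-d\tau)(q-q^\sharp)=\kappa q+(\text{terms of weight at least }d+2).
\]
\end{lemma}

\begin{proof}
Put $q^\alpha=\frac14\sum_\beta\Sigma_{\alpha\beta}\,\partial_{\bar\beta}q$. This is a polynomial in $\bar z$ of degree $d+1$. By \eqref{eq.Kd}, $\sum\partial_{\bar\alpha}q^\alpha=K^{(d)}q=\kappa q$. Define
\[
q^\sharp=\sum z^\alpha q^\alpha-\tau^{-1}\kappa q .
\]
Since $\Sigma_\beta=\sum z^\alpha\Sigma_{\alpha\beta}$, we have $\mathcal K_1q=\tau\sum z^\alpha q^\alpha=\kappa q+\tau q^\sharp$. Direct differentiation gives $\mathcal K_0q=d\tau q$ and $\mathcal K_0q^\sharp=(d+1)\tau q^\sharp$. The lemma follows from these three identities.
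\end{proof}

\subsection{Passage to $M$}

\begin{proof}[Proof of Proposition \ref{prop.T}]
Fix $p\in M$ and the coordinates of Lemma \ref{lem.normal}. Identify $M$ with $\{x_\Phi=0\}$ near $p$ by means of $(z,t)$. Let $q$ be an eigenvector of $K^{(d)}(p)$ with eigenvalue $\kappa$, where $d\leq\ell$. For $\psi\in C_c^\infty((0,\infty))$ define
\[
\tilde h_\lambda=\lambda^{(m+d)/2-1}\int(q-q^\sharp)\,e^{-\tau(\Phi/2+it)}\,\psi(\tau/\lambda)\,d\tau,
\]
multiplied by a cutoff function equal to $1$ near $p$. For a function $b(\tau)$ put
\[
v[b]=\int b(\tau)\,q\,e^{-\tau(|z|^2/2+it)}\,\psi(\tau)\,d\tau .
\]
Then $\tilde h_\lambda$ is a packet with profile $v[1]$.

By Lemma \ref{lem.quasi}, $(\mathcal K-d\tau)\tilde h_\lambda$ is a packet with profile $v[\kappa]$. The factors in Lemma \ref{lem.product} commute. Each of the other factors acts on such a profile, to leading order, as multiplication by $\lambda(d-\ell+j)\tau$. Hence $\lambda^{1-k}P_k^\Phi\tilde h_\lambda$ is a packet with profile
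\begin{equation}\label{eq.profile}
v\bigl[c_k\,\pi_d\,\kappa\,\tau^{k-1}\bigr].
\end{equation}

Let $\tilde P_k$ be the residue for the defining function $\tilde x$, which also defines $g_0$ near $p$. By (S3), its coefficients are smooth functions of a finite jet of the defining function, and its construction commutes with dilations. By \eqref{eq.normal}, the functions
\[
\lambda\,\tilde x(\lambda^{-1/2}z,\lambda^{-1}w)\quad\text{and}\quad\lambda\,x_\Phi(\lambda^{-1/2}z,\lambda^{-1}w)
\]
differ by $O(\lambda^{-3/2})$. So the expansions of the rescaled operators $\lambda^{-k}\tilde P_k$ and $\lambda^{-k}P_k^\Phi$ agree modulo $\lambda^{-3/2}$. Therefore $\lambda^{1-k}\tilde P_k\tilde h_\lambda$ is also a packet with profile \eqref{eq.profile}.

Since $\tilde x=|e|^2x$, we have $P_k=|e|^{2(m+\ell)}\tilde P_k|e|^{2\ell}$. Put $h_\lambda=|e|^{-2\ell}\tilde h_\lambda$. As $e(p)=1$, this packet has profile $v[1]$, and $\lambda^{1-k}P_kh_\lambda$ has profile \eqref{eq.profile}.

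We now apply (H4) to both sides of
\begin{equation}\label{eq.test}
T\Lambda^kh_\lambda=\Pi\Lambda^{-k}P_kh_\lambda .
\end{equation}
The symbol of order zero of $T$ vanishes, so $T\in\Psi^{-1}$. The right side of \eqref{eq.test} is $O(\lambda^{k/2-1})$ in $L^2$, so the symbol of order $-1$ annihilates $q$. The eigenvectors $q$ span the levels $d\leq\ell$. Since $T$ is real and $T=T\Pi$, this symbol vanishes at every $p$. Thus $T\in\Psi^{-2}$.

Comparing the terms of order $\lambda^{k/2-1}$ in \eqref{eq.test}, we find that the symbol of order $-2$ multiplies $q$ by $c_k\pi_d\,\kappa\,\tau^{-1}(2d+n)^{-k}$. By \eqref{eq.aprime} this equals $-a_d'(0)\,\kappa/\tau$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Put $A(\zeta)=\zeta\Lambda^{-\gamma}S(\sigma)\Lambda^{-\gamma}$. The scattering poles near $-\ell$ are the points $s_j=-\ell-\zeta_j$, where $\zeta_j\neq0$ are the zeros of $A$. By Proposition \ref{prop.inv} these zeros are isolated in a punctured disc. By Proposition \ref{prop.diff},
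\[
A(\zeta)=A_0(\zeta)+\zeta\,\tilde C(\zeta)+\sum_{r\geq0}\zeta^{-r}E_r(\zeta),
\]
with a finite sum. The family $\tilde C$ is holomorphic from $L^2$ to $H_b^a$ for some $a>0$. The family $E_r$ is holomorphic from $L^2$ to $H_b^{2(m+1)\max(r,1)}$. By (H3), $\tilde C(0)$ lies in some Schatten class, and the Taylor coefficients of $E_r$ lie in $\Sch_{1/\max(r,1)}$.

Let $I_\zeta=\Pi+\zeta(I-\Pi)$, which is invertible for $\zeta\neq0$. Define the holomorphic families
\[
G_0(\zeta)=A_0(\zeta)(I-\Pi)+\frac{A_0(\zeta)-A_0(0)}{\zeta}\,\Pi,\qquad
G(\zeta)=G_0(\zeta)+\tilde C(\zeta)I_\zeta .
\]
Then
\[
\zeta^{-1}A(\zeta)I_\zeta=G(\zeta)+\zeta^{-1}T+\sum_r\zeta^{-r-1}E_r(\zeta)I_\zeta .
\]

The symbol of $G_0(0)$ is $a_d'(0)$ on the levels $d\leq\ell$, and $a_d(0)$ on the others. It is self-adjoint and invertible, so $G(0)$ is Fredholm of index zero. Choose $F$ of finite rank such that $G(\zeta)+F$ is invertible near $\zeta=0$. Then $A$ has the same zeros in a small punctured disc, with the same multiplicities, as
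\[
L(\zeta)=I+(G(\zeta)+F)^{-1}\Bigl(-F+\zeta^{-1}T+\sum_r\zeta^{-r-1}E_r(\zeta)I_\zeta\Bigr).
\]
The Laurent coefficients of $L$ satisfy $L_0-I\in\Sch_{m+1}$, and $L_{-q}\in\Sch_{1/(q-1)}\subset\Sch_{2/q}$ for $q\geq2$.

By Proposition \ref{prop.T}, the symbol of $T$ divided by that of $G_0(0)$ is $-\tau^{-1}K^{(d)}$ on level $d\leq\ell$, and zero on the other levels. This symbol is self-adjoint. Let $Y\in\Psi^{-2}$ be a self-adjoint operator with this symbol. Modulo $\Sch_1$,
\[
L_{-1}-Y\equiv(G(0)+F)^{-1}\bigl(T-G_0(0)Y-\tilde C(0)\Pi Y\bigr).
\]
Here $T-G_0(0)Y\in\Psi^{-3}$, and $Y\in\Sch_p$ for every $p>m$. By (H3) and H\"older's inequality, $L_{-1}-Y\in\Sch_p$ for some $p<m$.

Since $K^{(0)}=0$, Lemma \ref{lem.weyl} shows that $\pm Y$ has $C_\ell^\pm\varepsilon^{-m}+o(\varepsilon^{-m})$ eigenvalues greater than $\varepsilon$. Lemma \ref{lem.pencil} transfers these asymptotics to the real parts of $-\zeta_j=s_j+\ell$. It also gives the bound on the imaginary parts.
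\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
We have $K=W$ by Lemma \ref{lem.normal}. When $\theta$ is replaced by $e^\Upsilon\theta$, the eigenvalues of $W^{(d)}$ are multiplied by $e^{-\Upsilon}$, and $d\mu$ is multiplied by $e^{m\Upsilon}$. So \eqref{eq.C} depends only on the CR-structure.

Since $W$ is trace-free, $W^{(1)}=0$, and $W^{(2)}$ is the operator which $W$ defines on symmetric two-tensors. This operator has trace zero. Wherever $W\neq0$ it therefore has eigenvalues of both signs. The remaining assertions follow from Theorem \ref{thm.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
By the theorem of Nemirovski and Shafikov \cite{NS}, (4) holds if and only if $\partial\Omega$ is spherical. So (4) implies (1) and (2) by Theorem \ref{thm.2}, and each of these implies (3).

If (3) holds, then $K^{(1)}=0$ and $K^{(2)}=0$ by Theorem \ref{thm.1}. The first equation says that $K$ is trace-free, so $K=W$. The second then gives $W=0$.
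\end{proof}

\appendix

\section{Eigenvalue Asymptotics}\label{app}

For a compact self-adjoint operator $Y$, let $n(\varepsilon;Y)$ be the number of its eigenvalues greater than $\varepsilon$. The first lemma uses Widom's commutator argument \cite{Widom} for Szeg\H o limit theorems.

\begin{lemma}\label{lem.weyl}
Let $Y\in\Psi^{-2}$ be self-adjoint. Suppose that its symbol preserves the levels, equals $\tau^{-1}y_d$ on level $d\leq\ell$, and vanishes for $d>\ell$. Then
\[
\lim_{\varepsilon\downarrow0}\varepsilon^mn(\varepsilon;Y)=\frac2{(2\pi)^mm!}\int_M\sum_{d\leq\ell}\tr\bigl((y_d)_+\bigr)^m\,d\mu .
\]
\end{lemma}

\begin{proof}
Put $B=\Lambda Y\Lambda\in\Psi^0$. Then $n(\varepsilon;Y)$ is the number of positive eigenvalues of $B-\varepsilon D$. The symbol of $B$ is $(2d+n)y_d$. It commutes with the symbol of $D$, so $[D,B]\in\Psi^1$.

Let $0<\delta<a$, and let $P$ and $P'$ be the spectral projections of $\varepsilon D$ for $[0,a)$ and $[0,a-\delta)$. Computing matrix entries in an eigenbasis of $D$ gives
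\[
\|(I-P)BP'\|_{\Sch_2}^2\leq(\varepsilon/\delta)^2\,\|[D,B]P'\|^2_{\Sch_2}=O(\varepsilon^{1-m}).
\]
By (H3), $P-P'$ has rank at most $C\delta\varepsilon^{-m}$ for small $\varepsilon$. Since $\delta$ is arbitrary,
\begin{equation}\label{eq.widom}
\|(I-P)BP\|_{\Sch_2}^2=o(\varepsilon^{-m}).
\end{equation}

Choose $0=t_0<\cdots<t_N$ with $t_N>\|B\|+1$, and put $t_{N+1}=\infty$. Let $P_j$ be the spectral projection of $\varepsilon D$ for $[t_{j-1},t_j)$. By \eqref{eq.widom}, for each $\delta>0$ the operator $B-\sum P_jBP_j$ has only $o(\varepsilon^{-m})$ eigenvalues outside $[-\delta,\delta]$. For $j\leq N$ and every integer $\nu\geq0$, \eqref{eq.widom} and (H3) give
\[
\varepsilon^m\operatorname{Tr}\bigl(P_j(P_jBP_j)^\nu\bigr)\longrightarrow(t_j^m-t_{j-1}^m)\,\omega(B^\nu).
\]

The numbers $\omega(B^\nu)$ are the moments of a compactly supported finite measure $\varrho$. It is the distribution of the eigenvalues of the matrices $(2d+n)y_d$, $d\geq0$, with the weights $2(2d+n)^{-m}d\mu/((2\pi)^mm!)$. Hence $\varepsilon^m$ times the eigenvalue counting measure of $P_jBP_j$, on the range of $P_j$, tends weakly to $(t_j^m-t_{j-1}^m)\varrho$.

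By the min-max principle, for $\delta<1$ every limit point of $\varepsilon^mn(\varepsilon;Y)$ lies between
\[
\sum_{j\leq N}(t_j^m-t_{j-1}^m)\,\varrho\bigl((t_j+\delta,\infty)\bigr)
\quad\text{and}\quad
\sum_{j\leq N}(t_j^m-t_{j-1}^m)\,\varrho\bigl([t_{j-1}-\delta,\infty)\bigr).
\]
As $\delta$ and the mesh tend to zero, both sums tend to $\int b_+^m\,d\varrho(b)$. This is the stated limit.
\end{proof}

\begin{lemma}\label{lem.pencil}
Let $m\geq3$, and let $Y$ be a compact self-adjoint operator with $\varepsilon^mn(\varepsilon;\pm Y)\to C^\pm$. Let $L(\zeta)=\sum_{q\geq-q_0}\zeta^qL_q$ be holomorphic in a punctured disc and invertible at some point, with $L(\zeta)-I$ compact. Suppose that
\[
L_0-I\in\Sch_{m+1},\qquad L_{-1}-Y\in\bigcup_{p<m}\Sch_p,\qquad L_{-q}\in\Sch_{2/q}\quad(q\geq2).
\]
Then the zeros $\zeta_j$ of $L$ in any smaller punctured disc satisfy
\[
\varepsilon^m\,\#\{j:\ \mp\Re\zeta_j>\varepsilon\}\to C^\pm,
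\]
and $\sum|\Im\zeta_j|^p<\infty$ for some $p<m$.
\end{lemma}

\begin{proof}
\emph{Reduction to a polynomial.} Changing the smaller disc affects only finitely many zeros, so we may assume that $L$ is invertible on its boundary circle. By the factorization theorem for holomorphic functions of the form identity plus compact \cite[Chapter 8]{GL}, we have $L=M_+\Theta M_-$ near this circle. Here $M_+$ is holomorphic and invertible inside the circle. The factor $M_-$ is holomorphic and invertible outside it, including at $\infty$. The functions $\Theta^{\pm1}-I$ are Laurent polynomials with coefficients of finite rank.

The identity $M_-=\Theta^{-1}M_+^{-1}L$ continues $M_-$ to $\mathbb C\setminus0$, with a pole at $0$. Hence
\[
N(\zeta):=M_-(\infty)^{-1}M_-(\zeta)=I+\sum_{q\geq1}\zeta^{-q}N_q
\]
is a polynomial in $1/\zeta$. Its zeros are exactly the $\zeta_j$, with the same multiplicities.

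Write $M_-(\infty)^{-1}M_+^{-1}=\sum_{j\geq0}\zeta^jM_j$. Comparing Laurent coefficients modulo operators of finite rank gives
\[
I\equiv\sum_{j\geq0}M_jL_{-j},\qquad N_q\equiv\sum_{j\geq0}M_jL_{-q-j}.
\]
The first relation shows that $M_0-I\in\Sch_{m+1}$. The second then shows that $N_1-Y\in\Sch_p$ for some $p\in[2,m)$, and that $N_q\in\Sch_{2/q}$ for $q\geq2$.

\emph{Linearization.} For $q\geq2$, use the polar decomposition to write $N_q$ as a product $B_{q,0}\cdots B_{q,q-1}$ of Hilbert--Schmidt operators. Introduce unknowns $u_{q,1},\ldots,u_{q,q-1}$, and put $u_{q,q}=u$. Consider the system
\[
u+\zeta^{-1}\Bigl(N_1u+\sum_{q\geq2}B_{q,0}\,u_{q,1}\Bigr)=0,\qquad
u_{q,j}-\zeta^{-1}B_{q,j}\,u_{q,j+1}=0 .
\]
Its matrix is $I+\zeta^{-1}Z$, where $Z-(Y\oplus0)\in\Sch_p$. The block belonging to the new unknowns is unipotent, and its Schur complement is $N(\zeta)$. So the numbers $-\zeta_j$ are the nonzero eigenvalues of the compact operator $Z$, counted with algebraic multiplicity.

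\emph{Comparison with $Y$.} By the Schur--Ringrose triangular form \cite{Ringrose}, there is an orthonormal sequence $e_j$ with $(Ze_j,e_j)=-\zeta_j$ such that $Z-Z_0$ is quasinilpotent, where $Z_0=-\sum\zeta_j(\cdot,e_j)e_j$. Since $\Im Z\in\Sch_p$, we get $\sum|\Im\zeta_j|^p<\infty$. Hence $\Im(Z-Z_0)\in\Sch_p$.

Matsaev's theorem \cite[Chapter III, \S6]{GK} states that a compact quasinilpotent operator whose imaginary part lies in $\Sch_p$, $1<p<\infty$, itself lies in $\Sch_p$. Thus $Z-Z_0\in\Sch_p$, and so $\Re Z_0-(Y\oplus0)\in\Sch_p$. For each $\delta>0$, this difference has only $O(\varepsilon^{-p})$ eigenvalues of modulus greater than $\delta\varepsilon$. Since $p<m$, the min-max principle gives $\varepsilon^mn(\varepsilon;\pm\Re Z_0)\to C^\pm$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Stud. 119, Princeton Univ. Press, 1988.

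\bibitem{BP} D. Borthwick and P. Perry, Scattering poles for asymptotically hyperbolic manifolds, \emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation, \emph{Comm. Pure Appl. Math.} 33 (1980).

\bibitem{CM} S. S. Chern and J. K. Moser, Real hypersurfaces in complex manifolds, \emph{Acta Math.} 133 (1974).

\bibitem{Cunningham} T. Cunningham, Microlocal analysis and spectral gap for complex hyperbolic manifolds, arXiv:2609.28853.

\bibitem{EMM} C. L. Epstein, R. B. Melrose and G. A. Mendoza, Resolvent of the Laplacian on strictly pseudoconvex domains, \emph{Acta Math.} 167 (1991).

\bibitem{F74} C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, \emph{Invent. Math.} 26 (1974).

\bibitem{F76} C. Fefferman, Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains, \emph{Ann. of Math.} 103 (1976).

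\bibitem{F79} C. Fefferman, Parabolic invariant theory in complex analysis, \emph{Adv. Math.} 31 (1979).

\bibitem{FGMT} R. L. Frank, M. d. M. Gonz\'alez, D. D. Monticelli and J. Tan, An extension problem for the CR fractional Laplacian, \emph{Adv. Math.} 270 (2015).

\bibitem{GK} I. Gohberg and M. G. Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.

\bibitem{GL} I. Gohberg and J. Leiterer, \emph{Holomorphic operator functions of one variable and applications}, Birkh\"auser, 2009.

\bibitem{GS} I. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR-Sb.} 13 (1971).

\bibitem{G84} C. R. Graham, Compatibility operators for degenerate elliptic equations on the ball and Heisenberg group, \emph{Math. Z.} 187 (1984).

\bibitem{G87} C. R. Graham, Scalar boundary invariants and the Bergman kernel, in \emph{Complex analysis II}, Lecture Notes in Math. 1276, Springer, 1987.

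\bibitem{GZ} C. R. Graham and M. Zworski, Scattering matrix in conformal geometry, \emph{Invent. Math.} 152 (2003).

\bibitem{Guillarmou} C. Guillarmou, Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds, \emph{Duke Math. J.} 129 (2005).

\bibitem{GSB} C. Guillarmou and A. S\'a Barreto, Scattering and inverse scattering on ACH manifolds, \emph{J. Reine Angew. Math.} 622 (2008).

\bibitem{HPT} P. D. Hislop, P. A. Perry and S.-H. Tang, CR-invariants and the scattering operator for complex manifolds with boundary, \emph{Anal. PDE} 1 (2008).

\bibitem{LM} J. M. Lee and R. B. Melrose, Boundary behaviour of the complex Monge--Amp\`ere equation, \emph{Acta Math.} 148 (1982).

\bibitem{Marugame} T. Marugame, Some remarks on the total CR $Q$ and $Q'$-curvatures, \emph{SIGMA} 14 (2018), 010.

\bibitem{Melrose} R. B. Melrose, Scattering theory for strictly pseudoconvex domains, in \emph{Differential equations: La Pietra 1996}, Proc. Sympos. Pure Math. 65, Amer. Math. Soc., 1999.

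\bibitem{NS} S. Nemirovski and R. Shafikov, Uniformization of strictly pseudoconvex domains. I, \emph{Izv. Math.} 69 (2005).

\bibitem{Ponge07} R. Ponge, Noncommutative residue for Heisenberg manifolds. Applications in CR and contact geometry, \emph{J. Funct. Anal.} 252 (2007).

\bibitem{Ponge} R. Ponge, Heisenberg calculus and spectral theory of hypoelliptic operators on Heisenberg manifolds, \emph{Mem. Amer. Math. Soc.} 194 (2008).

\bibitem{Quan} H. Quan, Resolvent and wave trace of asymptotically complex hyperbolic manifolds, preprint, 2021.

\bibitem{Ringrose} J. R. Ringrose, Super-diagonal forms for compact linear operators, \emph{Proc. London Math. Soc.} 12 (1962).

\bibitem{T17} Y. Takeuchi, $Q$-prime curvature and scattering theory on strictly pseudoconvex domains, \emph{Math. Res. Lett.} 24 (2017).

\bibitem{T18} Y. Takeuchi, Ambient constructions for Sasakian $\eta$-Einstein manifolds, \emph{Adv. Math.} 328 (2018).

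\bibitem{Widom} H. Widom, Eigenvalue distribution theorems for certain homogeneous spaces, \emph{J. Funct. Anal.} 32 (1979).

\bibitem{Szego} On the topology of the space of Szeg\H o projections, arXiv:2612.16432.

\end{thebibliography}
\end{document}
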